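# A short proof that scaled simplicial sets and 2-complicial sets are Quillen equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gagna, Harpaz and Lanari proved that Lurie's bicategorical model structure on scaled simplicial sets is Quillen equivalent to the model structure for saturated 2-trivial complicial sets. We give a short proof. Its main step is an elementary lemma that contracts the last face of a lifting problem by sliding one vertex at a time, using only inner horns. The fibrancy of weak ∞-bicategories, which was the key intermediate theorem of the original proof, becomes a corollary.

## 1. Introduction

Let $\mathrm{Sc}$ be the category of scaled simplicial sets with Lurie's bicategorical model structure. Let $\mathrm{St}_2$ be the category of stratified sets with the model structure for saturated 2-trivial complicial sets, which we call *2-complicial sets*. The functor $U\colon \mathrm{St}_2\to\mathrm{Sc}$ forgets the marking except on triangles. Its left adjoint $\iota$ marks the thin triangles and the degenerate simplices.

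**Theorem.** *The adjunction $\iota\colon \mathrm{Sc}\rightleftarrows \mathrm{St}_2\colon U$ is a Quillen equivalence.*

**Corollary.** *For a scaled simplicial set $X$ the following are equivalent:*

1. *$X$ is fibrant in $\mathrm{Sc}$;*
2. *$X$ is a weak ∞-bicategory;*
3. *$X$ has the extension property for the maps (A1) and (A2) of §2;*
4. *$X=UY$ for a 2-complicial set $Y$.*

**Previous work.** The Theorem and the equivalence of (1) and (2) are due to Gagna, Harpaz and Lanari [GHL, §7 and Theorem 5.1]. To my knowledge, theirs is the only proof in the literature for this adjunction. They develop outer cartesian fibrations and a "moving lemma" on prisms, and use these to show that weak ∞-bicategories are fibrant. They then reconstruct Lurie's model structure by Cisinski–Olschok theory in order to show that $\iota$ is left Quillen.

Later, Bergner, Ozornova and Rovelli [BOR] compared 2-complicial sets with $\Theta_2$-spaces. Loubaton [Lo] proved, in a book-length work, that saturated $n$-complicial sets model $(\infty,n)$-categories for all $n$. No result of these three works is used here.

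**What is new.** The contribution is the proof, which rests on two simplifications.

* A single lemma (Lemma 3.1) reduces four kinds of lifting problem to the case where the last face is constant. Each step takes place in a simplex with one extra vertex. After this reduction, Lurie's two difficult families of anodyne maps are instances of the complicial axioms, and boundary inclusions become lifting problems in a mapping category. This replaces both the moving lemma and the theory of outer fibrations.
* We show directly that $\iota$ preserves weak equivalences, by factoring maps on the complicial side, where the fibrant objects are known. So we need neither a prior description of the fibrant scaled simplicial sets nor a second construction of their model structure.

Condition (3) of the Corollary also records that the outer horn axiom in the definition of a weak ∞-bicategory is redundant.

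**Borrowed ideas.** The idea of contracting the last face, the fibrant replacement $X^\natural$, and the closing unit–counit argument come from [GHL]. The treatment of outer horns in §4 is Joyal's argument [J], of which Verity gave a complicial version [V, §4]. Lemma 5.2 follows the usual comparison of mapping spaces in a quasi-category ([HTT, §4.2.1], [DS]). Proposition 6.2 is a Whitehead theorem, and [Lo, §2.4.2] proves one for general complicial sets. What we need of these is proved below.

## 2. Definitions and quoted results

We name the faces of a simplex by their vertices. A map *lifts* $j$ if it has the right lifting property against $j$. An object *fills* $j$ if its map to the point lifts $j$.

### 2.1. Scaled simplicial sets

A scaled simplicial set is a simplicial set with a set of *thin* triangles containing the degenerate ones. The *scaled anodyne* maps are the weakly saturated class generated by the following maps.

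* **(A1)** $\Lambda^n_k\subset\Delta^n$ for $0<k<n$, with the *middle triangle* $(k-1,k,k+1)$ thin.
* **(A2)** The identity of $\Delta^4$, with $012,013,123,024,134$ thin in the source, and with $014,034$ also thin in the target.
* **(A3)** $\Lambda^n_0\subset\Delta^n$ for $n\ge3$, with the edge $01$ collapsed to a point and $01n$ thin.

A *weak ∞-bicategory* is an object that fills (A1)–(A3). We will often use the following rule.

> **(T)** If the faces $012$ and $123$ of a 3-simplex are thin, then $013$ is thin if and only if $023$ is.

An object that fills (A2) satisfies (T): precompose the 3-simplex with the maps $[4]\to[3]$ given by $(0,1,1,2,3)$ and $(0,1,2,2,3)$.

Call $X$ *inner* if it fills (A1) and satisfies (T). This condition is invariant under $X\mapsto X^{\mathrm{op}}$. If $X$ is inner, the simplices all of whose triangles are thin form a quasi-category $X^{\mathrm{th}}$. An edge of $X$ is *invertible* if it is invertible in $X^{\mathrm{th}}$.

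Lurie's functor $\mathfrak C^{\mathrm{sc}}$ sends $X$ to a category enriched in marked simplicial sets. Its objects are the vertices of $X$. Each edge of $X$ gives a morphism, and each thin triangle gives a marked edge from its long side to the composite of the other two. A map is a *bicategorical equivalence* if its image under $\mathfrak C^{\mathrm{sc}}$ is a weak equivalence on mapping objects and is essentially surjective on homotopy categories.

For vertices $x,y$ of $X$, the marked simplicial set $\mathrm{Hom}_X(x,y)$ has as $m$-simplices the maps $\Delta^1\times\Delta^m\to X$ that are constant at $x$ and $y$ on the two ends and send each triangle $((0,i),(1,i),(1,j))$ to a thin triangle. An edge is marked if both triangles of the square are thin.

We quote three facts from Lurie's construction of the model structure. All three are also inputs to [GHL].

* **(L1)** [Lu, Theorem 4.2.7] $\mathrm{Sc}$ has a model structure whose cofibrations are the monomorphisms and whose weak equivalences are the bicategorical equivalences.
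* **(L2)** [Lu, Proposition 3.1.13] Scaled anodyne maps are bicategorical equivalences.
* **(L3)** [Lu, §4.2, in particular Lemma 4.2.3] If $X$ is a weak ∞-bicategory, then $\mathrm{Hom}_X(x,y)$ is a quasi-category with exactly its invertible edges marked. It is isomorphic to $\mathfrak C^{\mathrm{sc}}X(x,y)$ in the homotopy category of marked simplicial sets, naturally in $(X,x,y)$.

### 2.2. Stratified sets

A stratified set is a simplicial set with a set of *marked* simplices of positive dimension containing the degenerate ones. In $\Delta^n_\sharp$ every simplex of positive dimension is marked. In $\Delta^3_{\mathrm{eq}}$ the marked nondegenerate simplices are $02$, $13$ and those of dimension at least 2. A simplex $a\star b$ of a join is marked if $a$ or $b$ is.

A *2-complicial set* is a stratified set that fills the following maps.

* **(C1)** $\Lambda^n_k\subset\Delta^n$ for $n\ge1$ and $0\le k\le n$, with every face containing $\{k-1,k,k+1\}\cap[n]$ marked.
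* **(C2)** For $n\ge2$, the map that starts from the simplex of (C1), with the faces opposite $k\pm1$ also marked, and marks the face opposite $k$.
* **(C3)** For $n\ge3$, the map that marks the top simplex of $\Delta^n$.
* **(C4)** $\Delta^3_{\mathrm{eq}}\star\Delta^n\to\Delta^3_\sharp\star\Delta^n$ for $n\ge-1$.

We quote the existence of the model structure ([V, Theorem 100], [OR, Theorem A and §1]). It is cartesian, its cofibrations are the monomorphisms, its fibrant objects are the 2-complicial sets, and (C1)–(C4) are trivial cofibrations. Our (C4) follows [GHL]; reversing all simplices gives the convention of [OR].

By (C3), an inner horn (C1) in a 2-complicial set is the same thing as a horn (A1). The cases $n=3$, $k=1,2$ of (C2) are the rule (T). Hence, if $p\colon X\to Y$ is a fibration between 2-complicial sets, then $UX$ and $UY$ are inner and $Up$ lifts (A1).

### 2.3. Standard facts

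Besides elementary model category theory [Ho], we use the following.

* **(M)** A cofibration is trivial if every fibration between fibrant objects lifts it. Hence an adjunction is Quillen if its left adjoint preserves cofibrations and its right adjoint preserves fibrations between fibrant objects [JT, 7.14–7.15].
* **(J)** The Joyal fibrations between quasi-categories are the inner fibrations along which invertible edges lift to invertible edges with prescribed source. Right fibrations between quasi-categories are Joyal fibrations and reflect invertibility. A functor of quasi-categories is an equivalence exactly when it is a weak equivalence of marked simplicial sets, with the invertible edges marked [HTT, 2.4.6.5, 2.1.1.5–6, 3.1.5.1].
* **(E)** Every invertible edge of a quasi-category is the edge $12$ of a 3-simplex whose edges $02$ and $13$ are degenerate. To see this, choose triangles $012$ and $123$ exhibiting a right and a left inverse, fill an inner horn to obtain $013$, and then fill $\Lambda^3_1$.

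## 3. The sliding lemma

Let $j$ be one of the following maps of scaled simplicial sets:

* (i) $\partial\Delta^n\subset\Delta^n$ for $n\ge1$, with only the degenerate triangles thin;
* (ii) a map (A3);
* (iii) the identity of $\Delta^2$, with $012$ thin only in the target;
* (iv) the map (A2).

Put $A=\partial\Delta^n,\ \Lambda^n_0,\ \Delta^2,\ \Delta^4$ respectively, so that $n=2$ in (iii) and $n=4$ in (iv). A lifting problem for $j$ against $p\colon X\to Y$ is a pair of simplicial maps
$$f\colon A\to X,\qquad g\colon\Delta^n\to Y,\qquad pf=g|_A,$$
subject to the thinness and degeneracy conditions imposed by $j$. Let $F\subset A$ be the face $(0,\dots,n-1)$. Call the problem *globular* if $f|_F$ is constant.

**Lemma 3.1.** *Let $p\colon X\to Y$ be a map between inner scaled simplicial sets that lifts (A1). If every globular lifting problem for $j$ against $p$ has a solution, then $p$ lifts $j$.*

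*Proof.* Consider a problem $(f,g)$ together with a factorization $f|_F=\sigma\rho$, where $\sigma$ is an $(n-1)$-simplex of $X$ and $\rho\colon[n-1]\to[n-1]$ is monotone. One can always take $\rho=\mathrm{id}$. We prove that the problem has a solution by induction on $\sum_i\rho(i)$. For $n=4$, for example, the induction runs through
$$\rho=0123,\ \ 0122,\ \ 0112,\ \ 0111,\ \ 0011,\ \ 0001,\ \ 0000.$$

We may assume that the problem is not globular. Let $k$ be the largest index with $\rho(k-1)<\rho(k)$, so that $0<k<n$. In case (ii) we have $k\ge2$. Otherwise $f|_F$ would factor through the degenerate edge $f(01)$ and so be constant.

Let $D$ be the $(n+1)$-simplex with vertices
$$0<\dots<k-1<k'<k<\dots<n.$$
It contains $\Delta^n$, which omits $k'$, and a second copy $\Delta'$ of $\Delta^n$, which omits $k$. For a subcomplex $B\subset\Delta^n$, let $B^+\subset D$ be its preimage under the retraction $k'\mapsto k$. Thus $I^+=I\cup\{k'\}$ for a face $I$ containing $k$.

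Set $\rho(k')=\rho(k-1)$. This extends $f|_F$ to a map $F^+\to X$, which is a degeneracy of $f|_F$. Since $\rho$ is constant from $k$ onwards,

$$(k-1,k',k)\ \text{ and }\ (k',k,l)\text{ for }k<l<n\ \text{ have degenerate, hence thin, images.}\tag{$*$}$$

**Sliding $k$ to $k'$.** The faces of $D$ outside $\Delta^n\cup F^+$ are those containing both $k'$ and $n$. They come in pairs $I^+$ and $I^+\setminus\{k\}$, where $I$ runs over the faces of $\Delta^n$ containing $k$ and $n$. Attach the $I^+$ in an order that refines inclusion and takes the faces $I\subset A$ first.

Each $I^+$ is attached along its horn at the vertex $k$. Indeed, omitting $k'$ gives a face of $\Delta^n$, omitting $n$ gives a face of $F^+$, and omitting any other $i\neq k$ gives the earlier face $(I\setminus\{i\})^+$. This horn is inner, with middle triangle $(k',k,l)$ for some $l\le n$.

The first face is $I=\{k,n\}\subset A$, and (A1) provides a thin filler $(k',k,n)$ in $X$. For every later $I$ the middle triangle is thin, by this choice or by $(*)$. Filling in $X$ for the faces $I\subset A$, we extend $f$ to $f^+\colon A^+\to X$. Filling in $Y$ for the remaining faces, we extend $g$ and $pf^+$ to $g^+\colon D\to Y$.

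Restricting to $\Delta'\cong\Delta^n$ gives a pair $(f',g')$. We have $f'|_F=\sigma\rho'$, where $\rho'$ is $\rho$ with its value at $k$ lowered to $\rho(k-1)$. By induction, it remains to check that $(f',g')$ is a lifting problem for $j$, and that $(f,g)$ is solvable if $(f',g')$ is.

**Sliding back in cases (i) and (ii).** In case (ii) the triangle $01n$ is unchanged, because $2\le k<n$. So in both cases $(f',g')$ is a lifting problem for $j$. A solution of it, together with $f^+$, is a lift of $g^+$ over $A^+\cup\Delta'$.

The remaining faces of $D$ are $I$ and $I^+$ for $I\not\subset A$. That is, $I=[n]$, preceded in case (ii) by $I=\{1,\dots,n\}$. Each such $I^+$ is attached along its horn at $k'$. Since $k-1\in I$, the middle triangle is $(k-1,k',k)$, which is thin by $(*)$. As $p$ lifts (A1), the lift extends over $D$. Its restriction to $\Delta^n$ solves $(f,g)$.

**Sliding back in cases (iii) and (iv).** Here $A=\Delta^n$, and solvability means that certain triangles $f(0,b,n)$ are thin. All triangles of $F$ have thin image under $f$; for $023$ in case (iv) this follows from (T). So all triangles of $F^+$ have thin image under $f^+$, as does $(k',k,n)$. Applying (T) to the 3-simplices $(a,k',k,n)$ and $(k',k,b,n)$, for $a<k<b<n$, gives respectively
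$$(a,k,n)\text{ thin}\iff(a,k',n)\text{ thin},\qquad (k,b,n)\text{ thin}\implies(k',b,n)\text{ thin}.$$
These hold both for $f^+$ and for $g^+=pf^+$. So every triangle that is thin for $f$ or $g$ is thin for $f'$ or $g'$ respectively, and $(f',g')$ is a lifting problem for $j$. Conversely, since $k>0$, the triangle $f(0,b,n)$ is thin whenever $f'(0,b,n)$ is. ∎

**Corollary 3.2.** *The functor $\iota$ sends scaled anodyne maps to trivial cofibrations. In particular, $UY$ is a weak ∞-bicategory for every 2-complicial set $Y$.*

*Proof.* By (M) it suffices to show that $Up$ lifts (A1)–(A3) for every fibration $p\colon X\to Y$ between 2-complicial sets. We know this for (A1). By Lemma 3.1 we need only solve globular problems for the other two.

In a globular problem for (A3), the edge $01$ and all triangles $01l$ are marked. It is therefore a problem for (C1) with $k=0$. A globular problem for (A2) gives a map $\Delta^3_{\mathrm{eq}}\star\Delta^0\to X$, and (C4) shows that $014$ and $034$ are marked. ∎

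## 4. Fibrant objects

For inner $X$, let $X^\natural$ be the stratified set obtained by marking the invertible edges, the thin triangles, and all simplices of dimension at least 3. This is functorial, and $UX^\natural=X$.

**Proposition 4.1.**

* (a) *If $X$ is inner, then $\iota X\to X^\natural$ is a trivial cofibration.*
* (b) *If $Y$ is 2-complicial, then $Y=(UY)^\natural$.*
* (c) *If $X$ fills (A1) and (A2), then $X^\natural$ is 2-complicial.*

*Proof.* (a) Pushouts of (C3) mark the simplices of dimension at least 3. By (E), each invertible edge then lies in the image of a map from $\Delta^3_{\mathrm{eq}}$, all of whose edges are invertible. Pushouts of (C4) with $n=-1$ along these maps mark exactly the invertible edges.

(b) By (C1) with $n=2$ and $k=0,2$, a marked edge of $Y$ has a left and a right inverse in $(UY)^{\mathrm{th}}$. Conversely, by (a) the counit $\iota UY\to Y$ extends over $(UY)^\natural$, so invertible edges are marked. The markings agree in higher dimensions by definition and (C3).

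(c) We first treat (C1)–(C3), using only that $X$ is inner. The following cases are immediate:

* (C3), and (C2) for $n\ge4$;
* (C1) for $n=1$ or $0<k<n$;
* (C2) for $n=2$, which is the 2-out-of-3 property in $X^{\mathrm{th}}$;
* (C2) for $n=3$ and $k=1,2$, which is (T).

Since being inner is self-dual, it remains to treat $k=0$ in (C1) for $n\ge2$ and in (C2) for $n=3$.

Fix a simplex $L$ and a simplicial map $\varphi\colon L\to X$. For a subcomplex $K\subset L$, define a simplicial set $X_K$ as follows. Its $r$-simplices are the maps $\Delta^r\star K\to X$ that extend $\varphi|_K$ and send every triangle with at least two vertices in $\Delta^r$ to a thin triangle. Thus $X_\emptyset=X^{\mathrm{th}}$.

We claim that $X_{K'}\to X_K$ is a right fibration for $K\subset K'$. We may assume that $K'$ is obtained from $K$ by adding one face $\Delta^q$. Lifting $\Lambda^r_i\subset\Delta^r$ for $0<i\le r$ then requires filling the inner horn
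$$(\Lambda^r_i\star\Delta^q)\cup(\Delta^r\star\partial\Delta^q)=\Lambda^{r+q+1}_i.$$
Its middle triangle has at least two vertices in $\Delta^r$, so (A1) applies. The filler contains a new triangle that is required to be thin only if $q=0$ and $r\le2$. For $r=1$ that triangle is thin by (A1), and for $r=2$ by (T). This proves the claim.

By (J), each $X_K$ is a quasi-category, and an edge of $X_K$ is invertible if its image in $X^{\mathrm{th}}$ is.

For (C1), take $L=(2,\dots,n)$, so that $\Lambda^n_0=(\Delta^1\star\partial L)\cup(\{0\}\star L)$. A horn (C1) in $X^\natural$ is then an invertible edge of $X_{\partial L}$ together with a lift of its source to $X_L$. By (J) the edge lifts, and the lift is the required filler.

For (C2), let $\tau$ be a 3-simplex with $01$ invertible and $012,013,023$ thin. Take $L=(2,3)$. Then $\tau$ is an invertible edge of $X_L$ from $\tau(023)$ to $\tau(123)$, so there is an edge $\tau'$ in the opposite direction. As a 3-simplex, $\tau'$ has thin faces $012$ and $013$, and $\tau'(123)=\tau(023)$ is thin too. By (T), $\tau'(023)=\tau(123)$ is thin.

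Finally, for (C4), consider a map $\Delta^3_{\mathrm{eq}}\star\Delta^n\to X^\natural$. All edges of $\Delta^3$ are invertible, by the 2-out-of-6 property in $X^{\mathrm{th}}$. It remains to show that $abv$ is thin for $0\le a<b\le3$ and every vertex $v$ of $\Delta^n$. The triangles $02v$ and $13v$ are thin by hypothesis, so $01v$ and $03v$ are thin by (A2). The case of (C2) just proved, applied to $012v$ and $023v$, shows that $12v$ and $23v$ are thin. ∎

## 5. Mapping categories

Let $X$ be 2-complicial, with vertices $x,y$. Let $R_X(x,y)$ be the simplicial set whose $m$-simplices are the $(m+1)$-simplices of $X$ that are constant at $x$ on $(0,\dots,m)$ and have last vertex $y$. A map $p\colon X\to Y$ induces
$$R(p)\colon R_X(x,y)\to R_Y(px,py),\qquad \mathrm{Hom}(p)\colon \mathrm{Hom}_{UX}(x,y)\to\mathrm{Hom}_{UY}(px,py).$$
Lifting problems for $\partial\Delta^m\subset\Delta^m$ against $R(p)$ are the globular problems for $\partial\Delta^{m+1}\subset\Delta^{m+1}$ against $p$ with end vertices $x,y$. In the same way, $\Lambda^m_k$ corresponds to $\Lambda^{m+1}_k$.

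**Lemma 5.1.** *Let $p\colon X\to Y$ be a fibration between 2-complicial sets. Then $R_X(x,y)$ is a quasi-category, an edge of it is invertible exactly when it is a marked triangle of $X$, and $R(p)$ is a Joyal fibration.*

*Proof.* Call an edge of $R_X(x,y)$ marked if it is a marked triangle. The horn corresponding to $\Lambda^m_k$ is of type (C1) in each of three cases: when $0<k<m$, when $k=0$ and the first edge is marked, and when $k=m$ and the last edge is marked.

The first case shows that $R(p)$ is an inner fibration between quasi-categories. The other two, with $m=2$, show that marked edges have left and right inverses. With $m=1$ they show that marked edges lift to marked edges along $R(p)$.

Conversely, for an invertible edge of $R_X(x,y)$, the 3-simplex given by (E) is a map $\Delta^3_{\mathrm{eq}}\star\Delta^0\to X$. So the edge is marked by (C4). Now apply (J). ∎

**Lemma 5.2.** *For a map $p$ of 2-complicial sets, $R(p)$ is an equivalence of quasi-categories if and only if $\mathrm{Hom}(p)$ is.*

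*Proof.* For a simplicial set $K$ define two bipointed stratified sets
$$\Sigma_RK=(K\star\Delta^0)\amalg_K\Delta^0,\qquad \Sigma K=(\Delta^1\times K)\amalg_{\partial\Delta^1\times K}\partial\Delta^1 .$$
In both, mark the degenerate simplices and those of dimension at least 3. In $\Sigma K$, also mark the triangles lying over the triangle $(0,1,1)$ of $\Delta^1$.

As functors to $\partial\Delta^1/\mathrm{St}_2$, both preserve colimits and monomorphisms. Their right adjoints send a fibrant object $(X,x,y)$ to $R_X(x,y)$ and to the simplicial set $\mathrm{Hom}_{UX}(x,y)$. For the second identification, apply (T) to $((0,i),(1,i),(1,j),(1,l))$. This shows that a simplex of $\mathrm{Hom}_{UX}(x,y)$ sends every triangle $((0,i),(1,j),(1,l))$ to a thin one.

Collapsing $\{1\}\times K$ to the cone point gives a natural map $\gamma\colon\Sigma K\to\Sigma_RK$. For $K=\Delta^m$ it has a section $s$, induced by $i\mapsto(0,i)$ for $i\le m$ and $m+1\mapsto(1,m)$. The composite $s\gamma$ is induced by the monotone map
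$$(0,i)\mapsto(0,i),\qquad(1,i)\mapsto(1,m),$$
which is pointwise at least the identity. The resulting simplicial homotopy from the identity descends to a map
$$\Delta^1_\sharp\times\Sigma\Delta^m\to\Sigma\Delta^m .$$
This map preserves markings. Indeed, the unmarked simplices of $\Sigma\Delta^m$ of positive dimension are the edges $((0,i),(1,j))$ and the triangles $((0,i),(0,j),(1,l))$ with $i<j$, and the homotopy preserves first coordinates and fixes each $(0,i)$.

Since $\mathrm{St}_2$ is cartesian, $\Delta^1_\sharp\times\Sigma\Delta^m$ is a cylinder object. So $\gamma$ is a weak equivalence for $K=\Delta^m$. By the gluing lemma and induction over skeleta, it is a weak equivalence for every $K$.

By Lemma 5.1 and (M), $\Sigma_R$ is left Quillen for the Joyal model structure. Hence so is $\Sigma$, and their left derived functors are isomorphic. The right derived functors of their adjoints are then isomorphic too, which proves the lemma. ∎

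## 6. Proof of the Theorem

We first unwind (L3).

**Lemma 6.1.** *A bicategorical equivalence $f\colon X\to Y$ of weak ∞-bicategories induces equivalences $\mathrm{Hom}_X(x,y)\to\mathrm{Hom}_Y(fx,fy)$. Every vertex of $Y$ is the target of an invertible edge whose source is in the image of $f$.*

*Proof.* The first claim follows from (L3) and (J). For the second, it suffices to show that the identity-on-objects functor of homotopy categories
$$h(Y^{\mathrm{th}})\to h(\mathfrak C^{\mathrm{sc}}Y),$$
which sends each edge to its class, is fully faithful.

By (L3), morphisms $x\to y$ on the right correspond to isomorphism classes of objects of $\mathrm{Hom}_Y(x,y)$. The morphism given by an edge $e$ corresponds to the class of $e$. This follows from naturality along $e\colon\Delta^1\to Y$, since $\Delta^1$ is a weak ∞-bicategory for which both mapping objects from $0$ to $1$ are points. So the functor is full.

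An invertible edge of $\mathrm{Hom}_Y(x,y)$ is a square in $Y^{\mathrm{th}}$ with two opposite sides degenerate. Its source and target therefore agree in $h(Y^{\mathrm{th}})$. So the functor is faithful. ∎

**Proposition 6.2.** *Let $p\colon X\to Y$ be a fibration between 2-complicial sets. If $Up$ is a bicategorical equivalence, then $p$ is a trivial fibration.*

*Proof.* We must show that $p$ lifts $\partial\Delta^n\subset\Delta^n$ for all $n\ge0$ and reflects markings. By Corollary 3.2, Lemma 6.1 applies to $Up$.

Invertible edges of $Y$ are marked by Proposition 4.1(b), so they lift along $p$ by (C1) with $n=1$. Hence $p$ is surjective on vertices.

By Lemmas 6.1, 5.2 and 5.1, every $R(p)$ is both an equivalence and a Joyal fibration, hence a trivial fibration. This solves the globular problems of type (i). Also, $R(p)$ reflects invertible edges, which by Lemma 5.1 solves the globular problems of type (iii). By Lemma 3.1, $p$ lifts all boundary inclusions and reflects marked triangles.

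It follows that $(UX)^{\mathrm{th}}\to(UY)^{\mathrm{th}}$ is a trivial fibration of simplicial sets, so it reflects invertible edges. By Proposition 4.1(b), $p$ reflects marked edges. All simplices of dimension at least 3 are marked already. ∎

**Proof of the Theorem.** The functor $\iota$ preserves monomorphisms, so $U$ preserves trivial fibrations. The small object argument gives a natural scaled anodyne map $A\to\hat A$ with $\hat A$ a weak ∞-bicategory. By Corollary 3.2 and Proposition 4.1, the composite
$$\iota A\to\iota\hat A\to\hat A^\natural\tag{$**$}$$
is a trivial cofibration with fibrant target.

Let $f\colon A\to B$ be a bicategorical equivalence. By (L2), so is $\hat f\colon\hat A\to\hat B$. By Brown's factorization lemma [Br], the map $\hat f^\natural$ between fibrant objects factors as
$$\hat A^\natural\xrightarrow{\ i\ }P\xrightarrow{\ p\ }\hat B^\natural,$$
where $p$ is a fibration and $i$ is a section of a trivial fibration. Then $Ui$ is also a section of a trivial fibration, so it is a bicategorical equivalence by (L1). Since $Up\circ Ui=\hat f$, so is $Up$. By Proposition 6.2, $p$ is a trivial fibration. Hence $\hat f^\natural$ is a weak equivalence, and by $(**)$ so is $\iota f$. Thus $\iota$ is left Quillen.

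The derived unit at $A$ is the adjunct of $(**)$. This is the map $A\to U\hat A^\natural=\hat A$, a weak equivalence by (L2). Since all objects are cofibrant, the derived counit at a 2-complicial set $Y$ is $\iota UY\to Y=(UY)^\natural$. This is a weak equivalence by Proposition 4.1(a) and (b). So the adjunction is a Quillen equivalence. ∎

**Proof of the Corollary.** The implication (1)⇒(2) is (L2), and (2)⇒(3) is trivial. Proposition 4.1(c) gives (3)⇒(4), with $Y=X^\natural$. Finally, (4)⇒(1) holds because $U$ is right Quillen. ∎
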